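\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\op}{\operatorname}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\vare}{\varepsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathscr N}
\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathscr V}
\renewcommand{\L}{\mathbf L}
\renewcommand{\S}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\Con}{\op{Con}}
\newcommand{\con}{\op{con}}
\newcommand{\supp}{\op{supp}}

\keywords{congruence lattice, distributive semilattice, congruence identity,
semilattice with operators}
\subjclass[2020]{08A30, 08B10, 06A12, 06B15}

\begin{document}

\title[Distributive lattices and congruence identities]%
{Distributive Algebraic Lattices as Congruence Lattices in Varieties with a
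Congruence Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a distributive algebraic lattice with $\aleph_2$ compact elements
that is not an interval in the congruence lattice of any algebra whose variety
satisfies a nontrivial congruence identity.  In particular, it is not the
congruence lattice of an algebra in a congruence distributive variety.  This
answers a question of Wehrung.
\end{abstract}

\maketitle

\section{Motivation and terminology}

The purpose of this paper is to decide whether every distributive algebraic
lattice is the congruence lattice of an algebra in a congruence distributive
variety.  The answer is no.  It remains no when the variety is only required
to satisfy some nontrivial congruence identity.

Dilworth's problem asked whether every distributive algebraic lattice is the
congruence lattice of a \emph{lattice}.  Huhn~\cite{Hu} showed that this is so
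when there are at most $\aleph_1$ compact elements.  Wehrung~\cite{W} found a
counterexample, and R\r{u}\v{z}i\v{c}ka~\cite{R} brought its size down to
$\aleph_2$.  Shortly before, R\r{u}\v{z}i\v{c}ka, T\r{u}ma and
Wehrung~\cite{RTW} had given a counterexample for algebras with permutable
congruences, such as groups and modules.

Among the open problems in \cite{W} is whether the representation becomes
possible when lattices are replaced by arbitrary algebras generating congruence
distributive varieties.  Wehrung's argument uses a semilattice operation, which
such an algebra need not have.  Indeed, Plo\v{s}\v{c}ica~\cite{P} showed that
an argument of the same kind rules out the congruence lattice of a suitable
majority algebra, so majority algebras represent more than lattices do.  As far
as we know, the question has remained open even for majority algebras.

Let us fix the terminology.  There is no restriction on the number of basic
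operations of an algebra $\A$.  A \emph{polynomial} is a term operation with
parameters from $A$.  We write $\con(a,b)$ for a principal congruence, and
$\Con_c \A$ for the join semilattice of compact congruences.  An
\emph{operator} on a join semilattice with $0$ is an endomorphism preserving
$\join$ and $0$.  A \emph{congruence identity} of a variety is a lattice
identity that holds in the congruence lattices of all its members.  It is
\emph{nontrivial} if it fails in some lattice.

An idempotent term $t$ of arity $r$ is a \emph{Hobby--McKenzie term} if, for
each nonempty $W \subseteq \{1,\dots,r\}$, there is a valid identity
\[ t(w_1,\dots,w_r) \approx t(w'_1,\dots,w'_r) \]
in which the $w_i$, $w'_i$ are variables and
$\{ w_i : i \in W\} \ne \{ w'_i : i \in W\}$.  Majority terms and Maltsev terms
are examples.  The general facts are due to Hobby and McKenzie
\cite[Chapter~9]{HM} and Kearnes and Kiss \cite[Chapters~2 and~7]{KK}.

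\begin{thm} \label{known}
For a variety $\V$, these conditions are equivalent.
\begin{enumerate}
\item $\V$ has a nontrivial congruence identity.
\item $\V$ satisfies an idempotent Maltsev condition that fails in semilattices.
\item $\V$ has a Hobby--McKenzie term.
\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm} \label{main}
There is a distributive algebraic lattice $\L$, with $\aleph_2$ compact elements
and with $1$ compact, that has the following property.  If\/ $\L$ is isomorphic
to an interval of\/ $\Con \A$, then $\A$ has no Hobby--McKenzie term.
\end{thm}

Congruence distributivity, modularity and $m$-permutability of a variety are
idempotent Maltsev conditions that fail in semilattices.  Thus one lattice
serves for all of them.

\begin{cor} \label{cd}
The lattice $\L$ is not the congruence lattice of any algebra in a variety with
a nontrivial congruence identity.  In particular, it does not occur in a variety
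that is congruence distributive, congruence modular, or congruence
$m$-permutable for some $m$.
\end{cor}

By Huhn's theorem, $\aleph_2$ cannot be lowered.  We shall see in
Section~\ref{interp} that the class of Maltsev conditions cannot be enlarged.

The proof has two parallels in the work of Adaricheva and Nation~\cite{AN}.
They treat the compact congruences of a free algebra as a semilattice on which
the substitutions act as operators, so that implications between equations
become relations in that semilattice.  They go on to derive a restriction on
congruence lattices by shortening a minimal alternating chain.  The main step here,
Theorem~\ref{erosion}, is an inequality in such a semilattice with operators,
and it is used to shorten a chain that was chosen to be minimal.

The overall plan owes much to Wehrung~\cite{W}.  Theorem~\ref{erosion} does the
work of his Erosion Lemma, and Lemma~\ref{null}(3) is a relative version of his
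Evaporation Lemma.  The use of free sets in this subject goes back to
Plo\v{s}\v{c}ica, T\r{u}ma and Wehrung~\cite{PTW}.  Following a pair of
elements through its polynomial images is familiar from Baker~\cite{B} and
Willard~\cite{Wi}.  What has to be added is an erosion argument that needs no
semilattice operation, together with a notion of chain flexible enough for that
argument to be iterated.

\section{A semilattice with a gluing property} \label{semil}

Let $\Omega = \omega_2$.  By recursion on finite sets $I \subseteq \Omega$ we
define finite Boolean join semilattices $\S_I$, and a commuting system of
$(\join,0,1)$-homomorphisms $e_{JI}: \S_J \to \S_I$ for $J \subseteq I$, with
$e_{II}$ the identity.

Let $\D$ be a nonempty collection of finite sets, closed under subsets, for which
this has been done.  A \emph{coherent system} on $\D$ is a family
$P=(P_J)_{J \in \D}$ such that $P_J$ is a proper ideal of $\S_J$, and
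$P_J = e_{JI}^{-1}(P_I)$ whenever $J \subseteq I \in \D$.  (Similar systems
appear as possibilistic empirical models in Abramsky and
Brandenburger~\cite{AB}.)

Put $\S_\emptyset = \{0,1\}$.  For $I \ne \emptyset$, let $\Pi_I$ consist of all
pairs $(i,P)$, where $i \in \{0,1\}$ and $P$ is a coherent system on the proper
subsets of $I$.  Let $\S_I$ be the power set of $\Pi_I$, and for
$J \subsetneq I$ define
\[ e_{JI}(s) = \{ (i,P) \in \Pi_I : s \notin P_J \}. \]
These maps preserve $\join$, $0$ and $1$ because each $P_J$ is a proper ideal.
They commute with the earlier maps by coherence.

A coherent system $P$ on the proper subsets of $I$ extends to $I$: take
$P_I = \{ s \in S_I : (0,P) \notin s \}$.  By induction on $|I|$, we conclude
that
\begin{equation} \label{extend}
\text{\emph{every coherent system extends to all finite subsets of $\Omega$.}}
\end{equation}
It follows that $e_{JI}$ is an embedding.  For if $s \nleq s'$ in $\S_J$, then
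the ideal generated by $s'$ and its preimages form a coherent system on the
subsets of $J$.  In an extension of this system, $P_I$ contains $e_{JI}(s')$
but not $e_{JI}(s)$.

We now regard the $e_{JI}$ as inclusions.  For any $X \subseteq \Omega$, let
$\S_X$ be the union of the $\S_I$ with $I \subseteq X$ finite.  Put
$\S = \S_\Omega$, and let $\L$ be the ideal lattice of $\S$.  As a directed
union of distributive semilattices, $\S$ is distributive.  Hence $\L$ is a
distributive algebraic lattice with $1$ compact.

\begin{lm} \label{glue}
Let $X_1,\dots,X_k \subseteq \Omega$, and let $I_i$ be an ideal of\/ $\S_{X_i}$
for each $i$.  Assume that $I_i \cap S_{X_i \cap X_j} = I_j \cap S_{X_i \cap X_j}$
for all $i$, $j$.  Then there is an ideal $I$ of\/ $\S$ with
$I \cap S_{X_i} = I_i$ for every $i$.
\end{lm}

\begin{proof}
If some $I_i$ contains $1$, then they all do, and we take $I = S$.  Otherwise,
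put $P_J = I_i \cap S_J$ for finite $J \subseteq X_i$.  By the hypothesis this is
a well-defined coherent system.  Extend it by \eqref{extend}, and let $I$ be the
union of all the ideals $P_J$.
\end{proof}

For each $s \in S$, fix a finite set $\supp s$ with $s \in S_{\supp s}$.  Let
$K \subseteq \Omega$ be finite.  We say that $s$ \emph{avoids} $K$ if
$s \in S_{\Omega - K}$.  This is certainly the case when $K$ is disjoint from
$\supp s$.

Suppose that $d$ avoids $K$.  An element $b$ is \emph{$K$-null over $d$} if, for
every $c$ avoiding $K$,
\[ c \leq b \join d \quad\text{implies}\quad c \leq d. \]
When $d=0$ we just say that $b$ is \emph{$K$-null}.  Both properties pass from
$b$ to the elements below $b$.

The set $\Pi_{\{\xi\}}$ has two elements.  So $\S_{\{\xi\}}$ has two atoms
$a_0^\xi$ and $a_1^\xi$, and $a_0^\xi \join a_1^\xi = 1$.

\begin{lm} \label{null}
The following hold in $\S$.
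\begin{enumerate}
\item Each $a_j^\xi$ is $\{\xi\}$-null.
\item Let $b$ be $K$-null and avoid $K'$, and let $d$ be $K'$-null and avoid $K$.
Then $b$ is $K$-null over $d$, and $b \join d$ is $(K \cup K')$-null.
\item Let $d$ avoid each of $K_0$, $K_1$, $K_2$.  For $j=0,1$, let $w_j$ avoid
$K_{1-j}$, and be both $K_j$-null and $K_2$-null over $d$.  Then
$w_0 \join w_1$ is $K_2$-null over $d$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), apply Lemma~\ref{glue} to the ideal $\{0,a_j^\xi\}$ of $\S_{\{\xi\}}$
and the zero ideal of $\S_{\Omega - \{\xi\}}$.

For (2), take the ideal generated by $b$ in $\S_{\Omega-K'}$ and the ideal
generated by $d$ in $\S_{\Omega-K}$.  Both restrict to $\{0\}$ on
$\S_{\Omega-(K \cup K')}$.  The ideal given by Lemma~\ref{glue} contains
$b \join d$, and its elements avoiding $K$ are below $d$.  This is the first
assertion.  The second follows because $d$ is $K'$-null.

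For (3), take the ideals generated by $w_0 \join d$ in $\S_{\Omega-K_1}$, by
$w_1 \join d$ in $\S_{\Omega-K_0}$, and by $d$ in $\S_{\Omega-K_2}$.  On each
pairwise intersection, both restrictions consist of the elements below $d$.  The
ideal given by Lemma~\ref{glue} contains $w_0 \join w_1 \join d$, and its
elements avoiding $K_2$ are below $d$.
\end{proof}

By (1), the elements $a_0^\xi$ are distinct.  Thus $|S| = \aleph_2$.

\section{Connection with congruence lattices} \label{bridges}

From here through Section~\ref{unions}, we assume that $\L$ is isomorphic to an
interval $[\alpha,\beta]$ of $\Con \A$.  A Hobby--McKenzie term of $\A$ is also
one for $\A/\alpha$, so we may take $\alpha = 0$.  We then identify $\S$ with
the semilattice of compact congruences of $\A$ below $\beta$.  Fix a nonzero
$\psi \in S$.  A particular choice of $\psi$ will be made in the next section.

Let $(u,v) \in \psi$ and $n \geq 1$.  A \emph{bridge of length $n$} from $u$ to
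$v$ consists of
\begin{itemize}
\item a finite set $K \subseteq \Omega$,
\item two $K$-null elements $b_0$, $b_1 \in S$, called its \emph{colors}, and
\item elements $u=x_0,x_1,\dots,x_n=v$ of the $\psi$-class of $u$, with
$(x_i,x_{i+1}) \in b_i$ for $i<n$.
\end{itemize}
Subscripts on colors are always read modulo $2$.  The pair $(u,v)$ is
\emph{$n$-linked} if it has a family of bridges of length $n$, indexed by
$\omega_2$, whose sets $K$ are pairwise disjoint.

We write $K_\lambda$, $b_j^\lambda$, $x_i^\lambda$ for the data of the bridge with
index $\lambda$.  The family is \emph{independent} if, in addition,
$b_j^\mu$ avoids $K_\lambda$ whenever $\lambda \ne \mu$.

\begin{lm} \label{linked}
Bridges have the following properties.
\begin{enumerate}
\item Every pair in $\psi$ is $n$-linked for some $n$.
\item If $(u,v)$ is $n$-linked, then so are $(v,u)$ and $(hu,hv)$, for every unary
polynomial $h$.
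\item An $n$-linked pair has an independent family of $\aleph_2$ bridges of
length $n$.
\item Given a bridge of length $n \geq 3$, there are
$x'_0,\dots,x'_{n-1} \in \{ v,x_{n-1} \}$ with $x'_0=v$, $x'_{n-1}=x_{n-1}$ and
$(x'_i,x'_{i+1}) \in b_i$ for $i<n-1$.
\end{enumerate}
\end{lm}

\begin{proof}
By distributivity, $\psi = (\psi \meet a_0^\xi) \join (\psi \meet a_1^\xi)$ in
$\Con \A$.  So for each $\xi$, a pair in $\psi$ has a bridge with $K=\{\xi\}$ and
colors $a_0^\xi$, $a_1^\xi$.  Some length occurs for $\aleph_2$ values of $\xi$.
This gives (1).

For (2), reverse the bridges, renaming the colors if necessary, or apply $h$ to
them.

For (3), apply the $\Delta$-system lemma to the finite sets
$K_\lambda \cup \supp b_0^\lambda \cup \supp b_1^\lambda$.  Then discard the
finitely many $\lambda$ for which $K_\lambda$ meets the root.

For (4), choose $j \in \{0,1\}$ with $j \equiv n-1 \pmod 2$.  Put $x'_i=v$ for
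$i \leq j$, and $x'_i=x_{n-1}$ for $i>j$.
\end{proof}

We need the following case of Kuratowski's theorem~\cite{Ku}.  If a finite subset
of $\omega_2$ is assigned to each two-element subset of $\omega_2$, then there
are three distinct elements, none of which lies in the set assigned to the other
two.  The next lemma adapts the argument of \cite{PTW,RTW} to bridges.

\begin{lm} \label{three}
If $(u,v)$ is $n$-linked and $u \ne v$, then $n \geq 3$.
\end{lm}

\begin{proof}
Take an independent family of bridges.  After discarding finitely many, we may
assume that $\supp \con(u,v)$ is disjoint from every $K_\lambda$.  If $n=1$, then
$\con(u,v) \leq b_0^\lambda$, and hence $u=v$.

Suppose $n=2$, and put $c_{\lambda\mu} = \con(x_1^\lambda,x_1^\mu)$.  Then
$c_{\lambda\mu} \leq b_j^\lambda \join b_j^\mu$ for $j=0,1$.  By Kuratowski's
theorem, there are distinct $\lambda$, $\mu$, $\nu$ such that $c_{\lambda\mu}$
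avoids $K_\nu$, $c_{\mu\nu}$ avoids $K_\lambda$, and $c_{\lambda\nu}$ avoids
$K_\mu$.  Consider the ideals
\begin{align*}
I_1 &= \{ c \in S_{\Omega-K_\nu} : c \leq b_0^\lambda \join b_0^\mu
   \text{ and } c \leq b_1^\lambda \join b_1^\mu \}, \\
I_2 &= \{ c \in S_{\Omega-K_\lambda} : c \leq b_0^\mu \join b_0^\nu
   \text{ and } c \leq b_1^\mu \join b_1^\nu \}, \\
I_3 &= \{ c \in S_{\Omega-K_\mu} : c \leq b_0^\lambda \join b_1^\nu
   \text{ and } c \leq b_1^\lambda \join b_0^\nu \}.
\end{align*}
By Lemma~\ref{null}(2), an element avoiding $K_\nu \cup K_\lambda$ is in $I_1$ iff
it is below both colors of bridge $\mu$, and the same holds for $I_2$.  Likewise
$I_1$ and $I_3$ agree on their common domain through the colors of bridge
$\lambda$, and $I_2$ and $I_3$ agree through those of bridge $\nu$.

The ideal given by Lemma~\ref{glue} contains $c_{\lambda\mu}$ and $c_{\mu\nu}$.
Hence it contains $c_{\lambda\nu}$, and so $c_{\lambda\nu} \in I_3$.  Therefore
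\[ \con(u,v) \leq b_0^\lambda \join c_{\lambda\nu} \join b_1^\nu
   = b_0^\lambda \join b_1^\nu . \]
The right side is $(K_\lambda \cup K_\nu)$-null, so again $u=v$.
\end{proof}

\section{A new restriction on idempotent terms} \label{terms}

Let $t$ be an idempotent term of $\A$ of arity $r$.  For
$U \subseteq \{1,\dots,r\}$, let $t_U(x,y)$ be obtained from $t$ by putting $y$ in
the positions in $U$ and $x$ in the others.  Define $\Gamma_U$ to be the set of
pairs $(a,b)$ such that, for every unary polynomial $h$,
\[ t_U(ha,hb)=ha \qquad\text{and}\qquad t_U(hb,ha)=hb . \]
This relation is reflexive, symmetric and preserved by unary polynomials.  So its
transitive closure $\psi_U$ is a congruence.

Let $d_U$ denote distance in the graph $\Gamma_U$.  Unary polynomials do not
increase $d_U$.  Moreover, for $(a,b) \in \psi_U$,
\begin{equation} \label{contract}
d_U(a,t_U(a,b)) \leq \max \{ d_U(a,b)-1,\,0 \} ,
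\end{equation}
because the polynomial $t_U(a,-)$ fixes $a$ and collapses the first edge of any
path starting at $a$.

Now choose the nonzero element $\psi \in S$ so that
\[ \N = \{ U : \psi \leq \psi_U \} \]
has as many members as possible.  This choice ensures that
\begin{equation} \label{maximal}
\text{\emph{if $W \notin \N$, then $\psi \cap \Gamma_W$ contains no pair of
distinct elements.}}
\end{equation}
Indeed, such a pair would generate a nonzero congruence below both $\psi$ and
$\psi_W$, giving a larger collection than $\N$.

\begin{thm} \label{ideal}
The collection $\N$ is a proper ideal of the Boolean lattice of subsets of\/
$\{1,\dots,r\}$.
\end{thm}

Let us first see why this suffices.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be the complement of the largest member of $\N$.  Then $W$ is nonempty, and
$U \in \N$ iff $U \cap W = \emptyset$.  Suppose that $t$ is a Hobby--McKenzie term,
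and take the identity belonging to $W$.  Some variable occurs in a position from
$W$ on one side only.  Replace it by $y$, and all the other variables by $x$.  We
obtain an identity $t_U(x,y) \approx t_{U'}(x,y)$ with $U \notin \N$ and
$U' \in \N$.  This is impossible, as the identity gives $\Gamma_U = \Gamma_{U'}$.
\end{proof}

By idempotence, $\emptyset \in \N$ and $\{1,\dots,r\} \notin \N$.  We show in this
section that $\N$ is closed under subsets, and in the next two that it is closed
under unions.

\emph{From now on, $n$ is the least integer such that some pair of distinct
elements in $\psi$ is $n$-linked.}  By Lemmas~\ref{linked} and~\ref{three}, $n$
exists and $n \geq 3$.

For a pair $(u,v)$, let $E(u,v)$ be the set of all pairs $(hu,hv)$ with $h$ a unary
polynomial.  This is a reflexive relation compatible with the operations of $\A$,
and hence with all polynomials.

\begin{lm} \label{pair}
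Let $W \notin \N$.  There is an $n$-linked pair $(u,v)$, with $u \ne v$, such that
\begin{enumerate}
\item $E(u,v) \subseteq \Gamma_U$ for all $U \in \N$, and
\item if $(a,b) \in E(u,v)$ and $a \ne b$, then $t_W(ha,hb) \ne ha$ for some unary
polynomial $h$.
\end{enumerate}
\end{lm}

\begin{proof}
Start with any $n$-linked pair $(u,v)$ of distinct elements, and let $U \in \N$.
Among the pairs of distinct elements in $E(u,v)$, choose $(a,b)$ with $d_U(a,b)$
least.  If $(a,b) \notin \Gamma_U$, then for some $h$ one of the pairs
\[ (ha,\,t_U(ha,hb)) \qquad\text{or}\qquad (t_U(hb,ha),\,hb) \]
has distinct entries.  Both belong to $E(u,v)$, so this contradicts minimality, by
\eqref{contract}.  Thus $(a,b) \in \Gamma_U$.  Replace $(u,v)$ by $(a,b)$, and
repeat for each $U \in \N$.  This gives (1).

Suppose that (2) fails at $(a,b)$, so that $t_W(ha,hb)=ha$ for all $h$.  The
reversed pair $(b,a)$ is $n$-linked and satisfies (1).  If it also failed (2), say
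at $(gb,ga)$, then $(ga,gb)$ would be a pair of distinct elements in
$\psi \cap \Gamma_W$.  This is excluded by \eqref{maximal}.  So $(b,a)$ has both
properties.
\end{proof}

\begin{lm} \label{subsets}
If $W \subseteq U \in \N$, then $W \in \N$.
\end{lm}

\begin{proof}
Suppose $W \notin \N$, and take $(u,v)$ from Lemma~\ref{pair}.  Let $f(x,y,z)$ be
obtained from $t$ by putting $z$ on $W$, $y$ on $U-W$, and $x$ elsewhere.  Then
$f(x,x,z)=t_W(x,z)$ and $f(x,y,y)=t_U(x,y)$.

Starting from $(u_0,v_0)=(u,v)$, choose unary polynomials $h_k$ so that
\[ u_{k+1}=h_k u_k \qquad\text{and}\qquad v_{k+1}=t_W(h_k u_k,h_k v_k) \]
are distinct.  This is possible because each $(u_k,v_k)$ lies in $E(u,v)$.  Define
binary polynomials by $D_0(y,z)=z$ and
\[ D_{k+1}(y,z) = f(u_{k+1},\,h_k D_k(y,y),\,h_k D_k(y,z)). \]
By induction, $D_k(u,u)=u_k$ and $D_k(u,v)=v_k$.  Also
$D_{k+1}(x,x) = t_U(u_{k+1},h_k D_k(x,x))$.  So \eqref{contract} yields
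$D_k(x,x)=u_k$ whenever $d_U(u,x) \leq k$.

Since $\psi \leq \psi_U$, there is one $k$ such that $d_U(u,x_{n-1}) \leq k$ for
$\aleph_2$ of the bridges witnessing that $(u,v)$ is $n$-linked.  For each of these,
take the $x'_i$ of Lemma~\ref{linked}(4).  The elements $D_k(x_i,x'_i)$, for
$0 \leq i \leq n-1$, form a bridge from $v_k$ to $u_k$ with the same set $K$ and
the same colors.  Thus $(v_k,u_k)$ is $(n-1)$-linked, contrary to the choice of
$n$.
\end{proof}

\section{Compact congruences with operators} \label{operators}

It remains to treat disjoint unions.  Throughout this section and the next, suppose
that $U$, $V \in \N$ are disjoint and $W = U \cup V \notin \N$.  Take $(u,v)$ from
Lemma~\ref{pair}, and write $a \to b$ for $(a,b) \in E(u,v)$.  Note that $a \to b$
implies $(a,b) \in \psi \cap \Gamma_U \cap \Gamma_V$.

Let $f(x,y,z)$ now be obtained from $t$ by putting $y$ on $U$, $z$ on $V$, and $x$
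elsewhere.  Thus
\[ f(x,y,x)=t_U(x,y), \qquad f(x,x,z)=t_V(x,z), \qquad f(x,y,y)=t_W(x,y). \]

For a ternary polynomial $G$, put $G^\circ(x)=G(x,x,x)$.  Let $a \to b$ with
$a \ne b$.  We call $G$ an \emph{$m$-gate} for $(a,b)$ if
\begin{enumerate}
\item[(G1)] $G(x,x,z)=G^\circ(x)$ whenever $x \to z$,
\item[(G2)] $G(x,y,x)=G^\circ(x)$ whenever $d_U(x,y) \leq m$,
\item[(G3)] $G(a,b,b) \ne G^\circ(a)$.
\end{enumerate}
By compatibility, $G^\circ(a) \to G(a,b,b)$.

\begin{lm} \label{gate}
If $a \to b$ and $a \ne b$, then $(a,b)$ has an $m$-gate for every $m \geq 0$.
\end{lm}

\begin{proof}
We construct, by induction on $m$, a polynomial $G$ satisfying (G1), (G3) and
\[ d_U(G^\circ(x),G(x,y,x)) \leq \max\{ d_U(x,y)-m,\,0\}
   \qquad\text{for } (x,y) \in \psi_U . \]
For $m=0$, take $G(x,y,z)=y$.  Given $G$, apply Lemma~\ref{pair}(2) to the pair
$(G^\circ(a),G(a,b,b))$ to obtain $h$, and let
\[ H(x,y,z) = f(\,hG^\circ(x),\ hG(x,y,z),\ hG(x,z,z)\,). \]
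Then $H^\circ = hG^\circ$, and (G3) holds for $H$ by the choice of $h$.  If
$x \to z$, then $hG^\circ(x) \to hG(x,z,z)$, whence
\[ H(x,x,z) = t_V(hG^\circ(x),hG(x,z,z)) = hG^\circ(x). \]
Finally, $H(x,y,x) = t_U(hG^\circ(x),hG(x,y,x))$, so the inequality for $m+1$
follows from \eqref{contract}.
\end{proof}

Fix an independent family of $\aleph_2$ bridges of length $n$ from $u$ to $v$.
Passing to a subfamily of the same size, we may assume that for some $m$ all their
points lie in
\[ N = \{ a \in A : d_U(u,a) \leq m \}. \]
Let $X = \{ x,x',z_0,\dots,z_n,y_0,y_1 \}$ be a set of variables, and let $\F$ be
the algebra of all functions $N^X \to A$ induced by polynomials of $\A$.  An
assignment $X \to N$ gives an evaluation homomorphism $\F \to \A$.  A substitution
$X \to X \cup \{u\}$ gives an endomorphism of $\F$.

Any homomorphism $\varphi: \F \to \B$ induces a map $\widehat\varphi$ from
$\T = \Con_c \F$ to $\Con_c \B$, where $\widehat\varphi\theta$ is the congruence
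generated by the image of $\theta$.  We have $\widehat\varphi\theta \leq \gamma$ iff
$\theta \leq \varphi^{-1}(\gamma)$.  Hence $\widehat\varphi$ preserves $\join$ and
$0$, it takes $\con(p,q)$ to $\con(\varphi p,\varphi q)$, and the construction
respects composition.  In particular, the substitutions make $\T$ a semilattice with
operators, as in \cite[Section~3]{AN}.  These operators give upper bounds in
$\Con \A$.

\begin{lm} \label{transfer}
Let $\theta \in T$, and let $\vare$ be a substitution with
$\widehat\vare\theta = 0$.  Let $\varphi$ be an evaluation and $\gamma \in \Con \A$.
If $\varphi$ and $\varphi\vare$ agree modulo $\gamma$ on $X$, then
$\widehat\varphi\theta \leq \gamma$.
\end{lm}

\begin{proof}
The two maps agree modulo $\gamma$ on all of $\F$.  For $(p,q) \in \theta$ we have
$\vare p = \vare q$, and so
$\varphi p \mathrel{\gamma} \varphi\vare p = \varphi\vare q \mathrel{\gamma}
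\varphi q$.
\end{proof}

We use the following substitutions, where $j \in \{0,1\}$ and the variables not
mentioned are fixed.
\begin{itemize}
\item $\iota$ sends $x'$ to $x$.
\item $\sigma_j$ sends $y_j$ to $u$.
\item $\kappa_j$ sends $z_{k+1}$ to $z_k$, for each $k<n$ with
$k \equiv j \pmod 2$.
\end{itemize}

\begin{thm} \label{erosion}
There exist $c \in A$, a binary polynomial $s$ of $\A$, elements $p$, $q \in F$ and
$\theta_0$, $\theta_1 \in T$ with the following properties.
\begin{enumerate}
\item $c \to s(v,v)$ and $c \ne s(v,v)$.
\item At any assignment with $x=u$ and $x'=z_0=v$, the value of $p$ is
$s(y_0,y_1)$.
\item At any assignment with $z_n=u$, the value of $q$ is $c$.
\item $\con(\iota p,q) \leq \theta_0 \join \theta_1$.
\item $\widehat\sigma_j\theta_j = \widehat\kappa_j\theta_j = 0$ and
$\widehat\sigma_{1-j}\theta_j = \theta_j$ for $j=0,1$.
\end{enumerate}
\end{thm}

\begin{proof}
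\emph{Claim a.  There are $u_0 \in A$ and a binary polynomial $\pi$ with
$\pi(v,v) \ne u_0$ such that, for all $x$, $z \in N$,}
\[ u_0 \to \pi(x,z) \qquad\text{\emph{and}}\qquad \pi(u,z)=\pi(x,u)=u_0 . \]
Take an $m$-gate $G$ for $(u,v)$, and put $o=G^\circ(u)$ and $g(x)=G(u,x,v)$.  Then
$g(u)=o$ by (G1), and $g(v) \ne o$ by (G3).  For $x \in N$, (G2) gives
$o = G(u,x,u) \to g(x)$.  Now take a $1$-gate $H$ for $(o,g(v))$, and put
\[ u_0 = H^\circ(o), \qquad \pi(x,z)=H(o,g(x),g(z)). \]
Compatibility gives $u_0 \to \pi(x,z)$.  The remaining assertions are (G1), (G2) and
(G3) for $H$.

Put $v_0=\pi(v,v)$.  Given distinct elements $u_k \to v_k$, choose a $2$-gate $G_k$
for $(u_k,v_k)$ and let
\[ u_{k+1}=G_k^\circ(u_k), \qquad v_{k+1}=G_k(u_k,v_k,v_k). \]
Then $u_{k+1} \to v_{k+1}$, and these elements are again distinct.  Define unary
polynomials by
\[ g_0(y)=\pi(y,y), \qquad g_{k+1}(y)=G_k(u_k,g_k(y),g_k(y)). \]
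By induction, $g_k(u)=u_k$, $g_k(v)=v_k$, and $u_k \to g_k(y)$ for all $y \in N$.

We now work in $\F$, where the relation $\to$ is understood pointwise.  Write
$\pi_k = \pi(x,z_k)$, and read the subscript of $y_k$ modulo $2$.  For $k \leq n$,
define unary polynomials $R_k$ of $\F$ and elements $p_k \in F$ by
\begin{align*}
R_0(w) &= w, & R_{k+1}(w) &= G_k(\,R_k(w),\ u_k,\ R_k(\pi_k)\,), \\
p_0 &= \pi(x',z_0), & p_{k+1} &= G_k(\,R_k(\pi_{k+1}),\ g_k(y_k),\ p_k\,).
\end{align*}

\emph{Claim b.  $R_k(u_0)=u_k$, and $u_k \to R_k(\pi_i)$ for all $i$.}
The second assertion follows from the first, since $u_0 \to \pi_i$.  The first is
trivial for $k=0$.  If both hold for $k$, then (G1) gives
\[ R_{k+1}(u_0) = G_k(u_k,u_k,R_k(\pi_k)) = u_{k+1}. \]

Let $p=p_n$, $q=R_n(\pi_n)$ and $c=u_n$.  When $z_n=u$, the value of $\pi_n$ is
$u_0$.  So (3) follows from Claim~b.

Define $s=s_n$, where $s_0(y_0,y_1)=v_0$ and
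\[ s_{k+1}(y_0,y_1) = G_k(u_k,\,g_k(y_k),\,s_k(y_0,y_1)). \]
Then $s_k(v,v)=v_k$ for all $k$, which gives (1).  When $x=u$, each $\pi_i$ has the
value $u_0$, and so $R_k(\pi_{k+1})$ has the value $u_k$.  If also $x'=z_0=v$, then
$p_0$ has the value $v_0$.  Comparing the recursions for $p_k$ and $s_k$ gives (2).

For $k<n$, consider the elements
\begin{align*}
\ell_k &= G_k(\,R_k(\pi_{k+1}),\ g_k(y_k),\ R_k(\pi_k)\,), \\
\ell'_k &= G_k(\,R_k(\pi_{k+1}),\ u_k,\ R_k(\pi_k)\,) = R_{k+1}(\pi_{k+1}).
\end{align*}
Let $\theta_j$ be the join of the congruences $\con(\ell_k,\ell'_k)$ over all $k<n$
with $k \equiv j \pmod 2$.

We show that $\iota p_k \equiv R_k(\pi_k)$ modulo $\theta_0 \join \theta_1$.  For
$k=0$ the two sides are equal.  If the congruence holds for $k$, then
\[ \iota p_{k+1} = G_k(R_k(\pi_{k+1}),g_k(y_k),\iota p_k)
   \equiv \ell_k \equiv \ell'_k = R_{k+1}(\pi_{k+1}). \]
The case $k=n$ is (4).

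To prove (5), let $k \equiv j \pmod 2$.  Neither $\ell_k$ nor $\ell'_k$ involves
$y_{1-j}$, so $\widehat\sigma_{1-j}\theta_j=\theta_j$.  Since $g_k(u)=u_k$, we have
$\sigma_j\ell_k = \sigma_j\ell'_k$, so $\widehat\sigma_j\theta_j=0$.

Finally, $\kappa_j$ identifies $\pi_{k+1}$ with $\pi_k$.  It therefore sends
$R_k(\pi_{k+1})$ and $R_k(\pi_k)$ to the same function $e$.  At every assignment,
$u_k \to e$ and $u_k \to g_k(y_k)$.  So the values of both $u_k$ and $g_k(y_k)$ are
within $d_U$-distance $2$ of the value of $e$.  By (G2),
\[ \kappa_j\ell_k = G_k^\circ(e) = \kappa_j\ell'_k . \]
Thus $\widehat\kappa_j\theta_j=0$.
\end{proof}

\section{Closure under unions} \label{unions}

We keep the independent family of bridges chosen in Section~\ref{operators}, and the
objects given by Theorem~\ref{erosion}.  The minimality of $n$ will be used twice:
first to obtain an equation, and then to reach a contradiction.

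\begin{lm} \label{equation}
Every set $Y \subseteq \omega_2$ of cardinality $\aleph_1$ contains distinct indices
$\eta$, $\zeta$ with $s(x_1^\eta,x_1^\zeta)=c$.
\end{lm}

\begin{proof}
Split $\omega_2 - Y$ into $\aleph_2$ disjoint pairs $(\nu,\xi)$.  For such a pair and
for $\eta$, $\zeta \in Y$, let $\varphi$ be the evaluation
\[ x,\,x' \mapsto x_{n-1}^\nu, \qquad z_k \mapsto x_{n-k}^\xi, \qquad
   y_0 \mapsto x_1^\eta, \qquad y_1 \mapsto x_1^\zeta . \]
Put $w_j = \widehat\varphi\theta_j$.  As $\theta_j$ is fixed by
$\widehat\sigma_{1-j}$, the congruence $w_0$ does not depend on $\zeta$, and $w_1$
does not depend on $\eta$.  We write them as $w_0(\nu,\xi,\eta)$ and
$w_1(\nu,\xi,\zeta)$.

Apply Lemma~\ref{transfer} to $\theta_j$, first with $\sigma_j$ and then with
$\kappa_j$.  This gives
\begin{equation} \label{bounds}
w_0 \leq b_0^\eta, \qquad w_1 \leq b_0^\zeta, \qquad
w_j \leq b_{n-j-1}^\xi \quad (j=0,1).
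\end{equation}
In particular, the compact congruences $w_0$ and $w_1$ belong to $S$.

\emph{Claim a.  There are distinct $\eta$, $\zeta \in Y$ such that, for $\aleph_2$ of
the pairs $(\nu,\xi)$, $w_0(\nu,\xi,\eta)$ avoids $K_\zeta$ and $w_1(\nu,\xi,\zeta)$
avoids $K_\eta$.}

First fix $(\nu,\xi)$.  For $\lambda \in Y$, let $M(\lambda)$ be the set of those
$\mu \in Y$ for which $K_\mu$ meets
\[ \supp w_0(\nu,\xi,\lambda) \cup \supp w_1(\nu,\xi,\lambda). \]
This set is finite.  Take a countably infinite $Y_0 \subseteq Y$.  Choose
$\zeta \in Y-Y_0$ outside $M(\lambda)$ for all $\lambda \in Y_0$, and then choose
$\eta \in Y_0 - M(\zeta)$.  These indices work for $(\nu,\xi)$.  There are only
$\aleph_1$ possibilities for $(\eta,\zeta)$, so one of them works for $\aleph_2$
pairs.

Fix $\eta$ and $\zeta$ as in Claim~a, and let $(\nu,\xi)$ be one of those pairs.

\emph{Claim b.  For $i=0,1$, the element $b_i^\nu \join w_0 \join w_1$ is
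$(K_\nu \cup K_\xi)$-null.}

Let $d=b_i^\nu$.  By independence, $d$ avoids $K_\eta$, $K_\zeta$ and $K_\xi$.  By
Lemma~\ref{null}(2) and \eqref{bounds}, $w_0$ is $K_\eta$-null and $K_\xi$-null over
$d$, while $w_1$ is $K_\zeta$-null and $K_\xi$-null over $d$.  Lemma~\ref{null}(3)
now shows that $w_0 \join w_1$ is $K_\xi$-null over $d$.  So an element below
$d \join w_0 \join w_1$ that avoids $K_\nu \cup K_\xi$ is below $d$.  Since $d$ is
$K_\nu$-null, that element is $0$.

\emph{Claim c.  There is a bridge of length $n-1$ from $s(x_1^\eta,x_1^\zeta)$ to
$c$, with the colors in Claim~b and with $K=K_\nu \cup K_\xi$.}

Apply Lemma~\ref{linked}(4) to bridge $\nu$, obtaining elements $x'_i$.  For
$0 \leq i \leq n-1$, let $e_i$ be the value of $p$ when $x \mapsto x_i^\nu$ and
$x' \mapsto x'_i$, the other variables being evaluated as in $\varphi$.  Then
$(e_i,e_{i+1}) \in b_i^\nu$.

Note that $\varphi z_0=v$ and $\varphi z_n=u$.  By Theorem~\ref{erosion}(2), we have
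$e_0 = s(x_1^\eta,x_1^\zeta)$.  Also $e_{n-1} = \varphi\iota p$, so parts (3) and (4)
of that theorem give $(e_{n-1},c) \in w_0 \join w_1$.  Hence
$e_0,\dots,e_{n-2},c$ is a chain with the required colors.  Its points lie in one
$\psi$-class, because
$e_i \mathrel{\psi} e_0 \mathrel{\psi} s(v,v) \mathrel{\psi} c$.

The sets $K_\nu \cup K_\xi$ are pairwise disjoint, and the endpoints in Claim~c do
not depend on $(\nu,\xi)$.  Thus $(s(x_1^\eta,x_1^\zeta),c)$ is $(n-1)$-linked.  By
the choice of $n$, its entries are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal}]
Partition $\omega_2$ into $\aleph_2$ sets of cardinality $\aleph_1$, and take a pair
$\eta$, $\zeta$ from each as in Lemma~\ref{equation}.  For each such pair, consider
the chain
\[ c = s(x_1^\eta,x_1^\zeta),\ s(x_2^\eta,x_2^\zeta),\ \dots,\
   s(x_n^\eta,x_n^\zeta) = s(v,v). \]
It lies in one $\psi$-class, and its steps are alternately in
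$b_1^\eta \join b_1^\zeta$ and $b_0^\eta \join b_0^\zeta$.  These two elements are
$(K_\eta \cup K_\zeta)$-null, by Lemma~\ref{null}(2).  So the chain is a bridge of
length $n-1$, and $(c,s(v,v))$ is $(n-1)$-linked.  But $c \ne s(v,v)$, contrary to
the choice of $n$.

Hence the supposition made at the start of Section~\ref{operators} is false, and $\N$
is closed under disjoint unions.  Together with Lemma~\ref{subsets}, this shows that
$\N$ is an ideal.  We have already noted that it is proper.
\end{proof}

This finishes the proof of Theorem~\ref{main} as well.

\section{Interpretation} \label{interp}

In a nontrivial semilattice, a term is the join of the variables in a nonempty set of
positions $W$, and $t_U(x,y) \approx x$ holds iff $U$ is disjoint from $W$.
Theorem~\ref{ideal} says that each idempotent term of an algebra representing $\L$
imitates this behavior on the classes of some nonzero congruence.  The identity
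$t_U(x,y) \approx x$ is only required along the edges of a graph that connects each
class.

It is helpful to read Theorem~\ref{erosion} as in \cite{AN}.  Part (4) is an
implication, with premises $\theta_0$, $\theta_1$ and conclusion
$\iota p \approx q$.  Part (5) says that each premise becomes trivial under either of
two substitutions, and does not mention the variable belonging to the other premise.
After evaluation, these are just the hypotheses of Lemma~\ref{null}(3).  So the
premises can be absorbed into the colors of a bridge.  This is why we allowed
arbitrary null colors, rather than only the elements $a_j^\xi$.

Semilattices with operators also mark the exact limit of the result.  Adaricheva,
Hyndman, Nation and Nishida \cite[Chapter~9]{AHNN} proved that every distributive
dually algebraic lattice is the lattice of those algebraic subsets of an algebraic
lattice that are closed under a monoid of operators.  In the dual form, every
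distributive algebraic lattice is the congruence lattice of a semilattice with
operators.  Combining this with Theorem~\ref{main} gives a dichotomy.

\begin{cor} \label{dichotomy}
For an idempotent Maltsev condition $\Sigma$, the following are equivalent.
\begin{enumerate}
\item Every distributive algebraic lattice is the congruence lattice of an algebra in
a variety satisfying $\Sigma$.
\item $\L$ is the congruence lattice of an algebra in a variety satisfying $\Sigma$.
\item The variety of semilattices satisfies $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorems~\ref{known} and~\ref{main}.
If (3) holds, then every variety with a semilattice term satisfies $\Sigma$.  So (1)
follows from the result just quoted.
\end{proof}

Adjoining an operation that preserves all congruences does not change the congruence
lattice.  Hence an algebra representing $\L$ cannot even admit a congruence-preserving
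Hobby--McKenzie operation.  In particular, it has no such majority or Maltsev
operation, and no congruence-preserving lattice structure.

On the other hand, Wehrung's theorem also applies to algebras with a
congruence-preserving join operation that has a largest element.  That hypothesis is
not an idempotent Maltsev condition, and it is not covered by Theorem~\ref{main}.

Our lattice $\L$ is not itself the congruence lattice of anything in a congruence
distributive variety, so it does not help to compare such varieties with one another.
Plo\v{s}\v{c}ica's theorem separates lattices from majority algebras, and one may ask
whether there are further steps.  \emph{Is the congruence lattice of every algebra in
a congruence distributive variety isomorphic to the congruence lattice of a majority
algebra?}

\end{document}
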